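\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\DD}{\mathsf D}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[Product-one sequences]{On the set of distances and the class semigroup\\ of the monoid of product-one sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{product-one sequences, Davenport constant, catenary degree, set of distances, class semigroup}
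\subjclass[2020]{20M13, 20D60, 11B30}

\begin{abstract}
Let $G$ be a finite group and $\B(G)$ the monoid of those sequences over $G$ whose terms multiply to the identity in some order. We prove that the catenary degree of $\B(G)$ is at most the large Davenport constant $\DD(G)$, which answers a question of Oh. Hence all distances of $\B(G)$ are at most $\DD(G)-2$, and this bound is sharp. The $\omega$-invariant, through which earlier bounds were obtained, is smaller than $\frac32\DD(G)$ but can exceed $\DD(G)$ by an arbitrary amount. We also determine all idempotents and all maximal subgroups of the class semigroup of $\B(G)$.
\end{abstract}

\maketitle

\section{Introduction}\label{1}

Let $G$ be a finite group. A finite multiset of elements of $G$ is called a sequence, and it is a product-one sequence if some ordering of its terms has product $1_G$. The product-one sequences form a finitely generated C-monoid $\B(G)$ \cite{CDG}, and the large Davenport constant $\DD(G)$ is the largest length of an atom of this monoid.

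Suppose that $G$ is abelian and $|G|\ge3$. Then $\B(G)$ is a Krull monoid whose class semigroup is $G$. Its set of distances $\Delta(G)$ is an interval \cite{GY}, and its catenary degree and $\omega$-invariant satisfy
\[
2+\max\Delta(G)\le \mathsf c(G)\le\omega(G)=\DD(G).
\]
The last equality holds because divisibility in $\B(G)$ can be read off from multiplicities. This is no longer possible when $G$ is non-abelian.

For arbitrary $G$, Oh \cite{Oh1} proved that $\Delta(G)$ is an interval under a splitting hypothesis, called Property {\bf P}, and bounded its maximum by means of
\begin{equation}\label{old}
2+\max\Delta(G)\le\omega(G)\le\DD(G)+\mathsf d(\C),
\end{equation}
where $\mathsf d(\C)$ is the small Davenport constant of the class semigroup $\C$ of $\B(G)$. For dihedral groups of order $2n$ with $n\ge3$ odd, Geroldinger, Grynkiewicz, Oh, and Zhong \cite{GGOZ} showed that $\omega(G)=\DD(G)=2n$ and $\Delta(G)=[1,2n-2]$. Recently Oh \cite{Oh3} classified the groups with $\mathsf c(G)\le 3$, found a further family for which $\Delta(G)$ is an interval, and recorded as open whether $\mathsf c(G)\le\DD(G)$ holds for non-abelian groups \cite[Section 2]{Oh3}.

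Less is known about $\C$ itself. Its maximal subgroups at the greatest and at the smallest idempotent are the center $\mathsf Z(G)$ and $G/G'$, and $\C$ is a union of groups if $|G'|=2$ \cite[Theorems 3.8 and 3.10]{Oh1}. In \cite{Oh2} it is shown that $\C$ is a union of groups only if $|G'|\le2$, and that every maximal subgroup admits a natural homomorphism to $H/H'$ for some subgroup $H$ of $G$.

Our main result (Theorem \ref{main}) states that
\[
2+\max\Delta(G)\le\mathsf c(G)\le\DD(G)
\]
for every finite group of order at least three. Thus the term $\mathsf d(\C)$ can be dropped from the bound for the distances in \eqref{old}, and the resulting bound is attained. The proof, given in Section \ref{4}, avoids $\omega(G)$, and it has to: we show that $\omega(G)<\frac32\DD(G)$ always holds (Theorem \ref{omega}), but that $\omega(G)-\DD(G)$ is unbounded (Theorem \ref{counter}). Before that, in Section \ref{3}, we extend the two theorems of \cite{Oh1} on $\C$ to all maximal subgroups and all finite groups. The idempotents correspond to an explicit family of subgroups $H$, the maximal subgroups are the groups $H/H'$, and $(|G'|-1)c$ lies in a subgroup for every $c\in\C$ (Theorem \ref{class}).

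We do not decide whether $\Delta(G)$ is an interval for every finite group. We bound its possible gaps in terms of $|G'|$ (Proposition \ref{gaps}), and Section \ref{5} gives a new infinite family without Property {\bf P} for which it is an interval.

\medskip
\centerline{\it In what follows, $G$ is a finite group and $m=|G'|$ is the order of its commutator subgroup.}

\section{Preliminaries}\label{2}

We use the notation of \cite{Oh1}. In particular, $[a,b]$ is the set of integers from $a$ to $b$.

\smallskip\noindent
{\bf Sequences.} Sequences over a subset $G_0\subset G$ are the elements of the free abelian monoid $\mathcal F(G_0)$, whose operation is written $\bdot$ and whose powers are written $S^{[n]}$. We denote by $|S|$, $\supp(S)$, and $\mathsf v_g(S)$ the length of $S$, its support, and the multiplicity of $g$ in $S$. Removing a subsequence $T$ from $S$ gives $S\bdot T^{[-1]}$. The set $\pi(S)$ consists of the products of all orderings of $S$. It lies in a coset of $\langle\supp(S)\rangle'$, and it has at least two elements if two terms of $S$ do not commute. We set $\B(G_0)=\{S\in\mathcal F(G_0)\mid 1_G\in\pi(S)\}$. The constant $\mathsf d(G)$ is the largest length of a product-one free sequence, that is, one without a nonempty product-one subsequence.

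Two facts are used constantly. A cyclic shift of a product-one ordering is again a product-one ordering. A product-one sequence remains so if a term $gh$ is \emph{split}, that is, replaced by $g\bdot h$.

\smallskip\noindent
{\bf The class semigroup.} We write $S\sim S'$ if, for all $T\in\mathcal F(G)$, the conditions $S\bdot T\in\B(G)$ and $S'\bdot T\in\B(G)$ are equivalent. This is a congruence, and its classes $[S]$ form the additively written semigroup $\C=\C\big(\B(G),\mathcal F(G)\big)$. Testing with sequences $T$ of length one shows that $S\sim S'$ implies $\pi(S)=\pi(S')$. Idempotents are ordered by $e\le f$ if $e+f=e$.

\smallskip\noindent
{\bf Arithmetic.} For $S\in\B(G)$, let $\mathsf L(S)$ be the set of lengths of the factorizations of $S$ into atoms. The set $\Delta(G)$ consists of all differences of consecutive elements of the sets $\mathsf L(S)$. An \emph{$N$-chain} is a list of factorizations of $S$ in which each arises from the previous one by replacing at most $N$ atoms by at most $N$ atoms. The catenary degree $\mathsf c(G)$ is the least $N$ such that any two factorizations of any $S\in\B(G)$ are connected by an $N$-chain. Let $\daleth(G)$ be the maximum of $\min\big(\mathsf L(S)\setminus\{2\}\big)$ over all $S$ with $\{2\}\subsetneq\mathsf L(S)$. Finally, $\omega(G)$ is the least $N$ such that an atom dividing a product in $\B(G)$ always divides, in $\B(G)$, a subproduct of at most $N$ factors.

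If $|G|\ge3$, then $\DD(G)\ge3$ and
\begin{equation}\label{basic}
\daleth(G)\le2+\max\Delta(G)\le\mathsf c(G),\qquad \daleth(G)\le\DD(G)\le\omega(G).
\end{equation}
See \cite[Theorem 1.6.3]{GHK} and \cite[Proposition 5.6 and Lemma 5.8]{Oh1}. More precisely, $2\in\mathsf L(S)$ implies $\max\mathsf L(S)\le\DD(G)$.

\section{Algebraic properties: the subgroups of the class semigroup}\label{3}

The first lemma isolates, and records multiplicities in, the argument by which Grynkiewicz proved $\DD(G)\le\mathsf d(G)+2m-1$ \cite[Theorem 3.1]{Gr}.

\begin{lemma}\label{core}
Every $W\in\B(G)$ has a subsequence $T$, called a \emph{core}, with the following properties.
\begin{enumerate}
\item $|T|\le2m-2$, and $\mathsf v_g(T)\le m-1$ for all $g\in G$.
\item If $V$ is a product-one subsequence of $W\bdot T^{[-1]}$, then $W\bdot V^{[-1]}\in\B(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(T,s)$ admissible if $T$ is a subsequence of $W$ with $|T|\le2s$, all multiplicities in $T$ are at most $s$, $|\pi(T)|\ge s+1$, and $1_G\in\pi(T)\pi(W\bdot T^{[-1]})$. The empty sequence with $s=0$ is admissible, and always $s\le m-1$. Choose an admissible pair with $s$ maximal and put $X=\pi(T)$. Call an ordering $g_1,\ldots,g_t$ of $W\bdot T^{[-1]}$ good if $1_G\in Xg_1\cdots g_t$. Good orderings exist; take any one.

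If $Xg_1\ne g_1X$, then $\pi(T\bdot g_1)\supset Xg_1\cup g_1X$ is larger than $X$, so $(T\bdot g_1,s+1)$ is admissible. Hence $Xg_1=g_1X$, and $g_2,\ldots,g_t,g_1$ is good. If $Xg_1g_2\ne Xg_2g_1$, then $g_1\ne g_2$, and likewise $(T\bdot g_1\bdot g_2,s+1)$ is admissible. Hence $g_2,g_1,g_3,\ldots,g_t$ is good. These two operations generate the symmetric group, so every ordering is good. An ordering which begins with a product-one ordering of $V$ gives 2.
\end{proof}

For $S\in\mathcal F(G)$ we set
\[
I(S)=\{g\in G\mid S\bdot g\bdot g^{-1}\sim S\}.
\]
This set depends only on $[S]$, and $I(S)\subset I(S\bdot S')$ for all $S'$.

\begin{lemma}\label{absorb}
Let $S\in\mathcal F(G)$.
\begin{enumerate}
\item $I(S)$ is a subgroup of $G$, and $S\bdot V\sim S$ for all $V\in\B(I(S))$.
\item If $\mathsf v_g(S)\ge m-1$, then $g\in I(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $V\in\B(G)$, the relation $S\bdot V\sim S$ says just that $T\bdot S\bdot V\in\B(G)$ implies $T\bdot S\in\B(G)$.

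1. Clearly $1_G\in I(S)$. Let $g,h\in I(S)$. If $T\bdot S\bdot(gh)\bdot(gh)^{-1}$ is product-one, then so is $T\bdot S\bdot g\bdot g^{-1}\bdot h\bdot h^{-1}$ by splitting, and hence so is $T\bdot S$. Thus $gh\in I(S)$. If $V\in\B(I(S))$ and $T\bdot S\bdot V\in\B(G)$, we append the product-one sequence formed by the inverses of the terms of $V$ and then remove the pairs $g\bdot g^{-1}$ one at a time.

2. Let $g\ne1_G$ and $T\bdot S\bdot g\bdot g^{-1}\in\B(G)$. Splitting $g^{-1}$ shows that $T\bdot S\bdot g^{[\ord(g)]}\in\B(G)$. At least $\ord(g)$ copies of $g$ lie outside a core of this sequence, so $T\bdot S\in\B(G)$.
\end{proof}

\begin{definition}
For a subgroup $H\subset G$ and $x\in G$, put
\[
O_H(x)=\{hxk\mid h,k\in H,\ hk\in H'\},\qquad
\overline H=\{g\in G\mid gxg^{-1}\in O_H(x)\text{ for all }x\in G\}.
\]
We say that $H$ is \emph{closed} if $\overline H=H$.
\end{definition}

Let $E_H\in\B(H)$ contain every element of $H$ exactly $|G|$ times. By Lemma \ref{absorb}, we have $H\subset I(E_H)$, and $e_H=[E_H]$ is idempotent. Define $\varphi_H\colon H\to\C$ by $\varphi_H(h)=e_H+[h]$.

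\begin{lemma}\label{closure}
Let $H$ and $K$ be subgroups of $G$.
\begin{enumerate}
\item $\varphi_H$ is a homomorphism onto a subgroup of $\C$ with identity $e_H$, and its kernel is $H'$. If $S\in\mathcal F(H)$ and $h\in\pi(S)$, then $e_H+[S]=\varphi_H(h)$.
\item $I(E_H)=\overline H$.
\item $e_H+e_K=e_H$ if and only if $K\subset\overline H$.
\item $\overline H$ is a closed subgroup containing $H$, and $e_{\overline H}=e_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $h\bdot h^{-1}$ and $S\bdot h^{-1}$ belong to $\B(H)$, we have $E_H\bdot S\sim E_H\bdot S\bdot h^{-1}\bdot h\sim E_H\bdot h$. The case $S=h\bdot k$ shows that $\varphi_H$ is a homomorphism. Its image is commutative, so $H'$ lies in the kernel. Consequently
\begin{equation}\label{hk}
E_H\bdot h\bdot k\sim E_H\qquad\text{for all $h,k\in H$ with $hk\in H'$}.
\end{equation}
If $h$ is in the kernel, then $h\in\pi(E_H\bdot h)=\pi(E_H)\subset H'$.

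2. Let $g\in I(E_H)$ and $x\in G$. Then $gxg^{-1}\in\pi(E_H\bdot g\bdot g^{-1}\bdot x)=\pi(E_H\bdot x)$. Each element of the latter set has the form $hxk$ with $h,k\in H$ and $hk\in\pi(E_H)\subset H'$. Thus $g\in\overline H$.

Conversely, let $g\in\overline H$ and $T\bdot E_H\bdot g\bdot g^{-1}\in\B(G)$. After a cyclic shift we have $gxg^{-1}y=1_G$, where $x$ and $y$ are products of two complementary subsequences of $T\bdot E_H$. Write $gxg^{-1}=hxk$ with $h,k\in H$ and $hk\in H'$. Then $T\bdot E_H\bdot h\bdot k$ is product-one, and by \eqref{hk} so is $T\bdot E_H$.

3. If $K\subset\overline H$, apply 2 and Lemma \ref{absorb}.1. If $E_H\bdot E_K\sim E_H$, then $K\subset I(E_H\bdot E_K)=I(E_H)=\overline H$.

4. By 2, $\overline H$ is a subgroup containing $H$. Two applications of 3 give $e_{\overline H}=e_{\overline H}+e_H=e_H$, and then 2 shows that $\overline H$ is closed.
\end{proof}

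\begin{theorem}\label{class}~
\begin{enumerate}
\item The map $H\mapsto e_H$ is an order-reversing bijection from the closed subgroups of $G$ onto the idempotents of $\C$.
\item If $H$ is closed, then $\varphi_H$ induces an isomorphism from $H/H'$ onto the maximal subgroup of $\C$ containing $e_H$.
\item Let $S\in\mathcal F(G)$, $H=\langle\supp(S)\rangle$, and $g\in\pi(S)$. Then $n[S]=\varphi_H(g^n)$ for all $n\ge m-1$. In particular, $nc=(n+\exp(G))c$ for all $c\in\C$ and $n\ge m-1$. For every $m\ge2$ there is a group for which this fails at $n=m-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with 3. Lemma \ref{absorb} gives $H\subset I(S^{[n]})$, so that
\[
n[S]=[S^{[n]}\bdot E_H]=\varphi_H(g^n)
\]
by Lemma \ref{closure}.1. For sharpness, let $G$ be dihedral of order $4m$, let $a$ be a rotation of order $2m$, and let $b$ be a reflection. Then $|G'|=m$ and $|\pi(a^{[n]}\bdot b)|=\min\{n+1,m\}$. Hence $a^{[m-2]}$ is not equivalent to any higher power of the sequence $a$.

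1. If $[S]$ is idempotent, then 3 with $n=|G|$ gives $[S]=e_H=e_{\overline H}$. The remaining assertions follow from Lemma \ref{closure}.

2. Let $[S]$ lie in the maximal subgroup at $e_H$, and put $K=\langle\supp(S)\rangle$. By 3, the idempotent $e_K=|G|[S]$ lies in this subgroup. Thus $e_K=e_H$ and $K\subset\overline H=H$. Therefore $[S]=e_H+[S]\in\varphi_H(H)$, and Lemma \ref{closure}.1 completes the proof.
\end{proof}

The smallest and the largest closed subgroups are $\mathsf Z(G)$ and $G$, and they give the two groups in \cite[Theorem 3.8]{Oh1}. For $m=2$, part 3 says that $\C$ is a union of groups. In this case the upper bound for $|\C|$ in \cite[Theorem 3.10]{Oh1} can be replaced by a formula.

\begin{corollary}
If $m=2$, then $|\C|=|G|/2+\sum_A|A|$, where $A$ runs through the abelian subgroups of $G$ containing $\mathsf Z(G)$.
\end{corollary}

\begin{proof}
If $H$ is non-abelian, then $O_H(x)=xG'$ for all $x$, so $\overline H=G$. If $H$ is abelian, then $O_H(x)$ is $\{x\}$ or $xG'$ according as $x$ centralizes $H$ or not. Hence $\overline H$ is the double centralizer of $H$. This equals $H\mathsf Z(G)$, because the commutator map induces a non-degenerate alternating form on the $\F_2$-space $G/\mathsf Z(G)$. Now apply Theorem \ref{class}.
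\end{proof}

For both non-abelian groups of order $8$ the formula gives $4+2+3\cdot4=18$, as computed in \cite[Section 4]{Oh1}.

\section{Arithmetic properties: distances and the catenary degree}\label{4}

\centerline{\it In this section $|G|\ge3$, and we abbreviate $D=\DD(G)$.}
\medskip

It is convenient to distinguish equal terms. Let $S=g_1\bdot\ldots\bdot g_t$ and $X=[1,t]$. A nonempty subset $A\subset X$ is a \emph{block} if the corresponding subsequence is product-one, and a \emph{minimal block} if this subsequence is an atom. Disjoint unions of blocks are blocks. Once a product-one ordering of a block with at least two elements is fixed, its \emph{edges} are the pairs $(i,j)$ such that $j$ follows $i$ cyclically. An edge \emph{joins} two disjoint sets if it has one end in each.

To \emph{contract} $S$ at a pair $(i,j)$ of distinct indices means to replace $i$ and $j$ by one index with the term $g_ig_j$. This operation is used in \cite{GY} and in \cite[Section 5]{Oh1}. It has the following properties.
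\begin{itemize}
\item[(C1)] The preimage of a block is a block.
\item[(C2)] A block remains a block if it avoids $i$ and $j$, or if $(i,j)$ is one of its edges.
\item[(C3)] If $A$ and $B$ are disjoint blocks with $i\in A$ and $j\in B$, then the image of $A\cup B$ is a block.
\end{itemize}
Here (C1) is splitting and (C2) is clear. For (C3), shift the orderings so that $A$ ends with $i$ and $B$ begins with $j$.

\begin{lemma}\label{irr}
Let $W=R\bdot V_1\bdot\ldots\bdot V_n\in\B(G)$ with $R\in\mathcal F(G)$ and $V_1,\ldots,V_n\in\B(G)$. If $W\bdot V_\nu^{[-1]}\notin\B(G)$ for all $\nu\in[1,n]$, then
\[
n\le (D-1)/2\qquad\text{and}\qquad n\le2m-2.
\]
\end{lemma}

\begin{proof}
We regard $R,V_1,\ldots,V_n$ as disjoint index sets. Each $V_\nu$ meets a core of $W$, which gives the second bound.

For the first, we may assume that $n\ge1$ and that $|W|$ is minimal among all such configurations with this $n$. The hypothesis forces $R$ to be nonempty and $|V_\nu|\ge2$ for all $\nu$. Fix product-one orderings of the $V_\nu$ and a partition of $W$ into minimal blocks. Suppose that two indices of $R$, or the two ends of an edge of some $V_\nu$, lie in different minimal blocks. Contract this pair. By (C2) and (C3), $W$ and all $V_\nu$ remain product-one, and by (C1) no $V_\nu$ becomes removable. This contradicts the minimality of $|W|$.

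Thus each of $R,V_1,\ldots,V_n$ lies in a single minimal block. A minimal block avoiding $R$ would be a union of some $V_\nu$, and any of these could be removed. Hence $W$ is an atom, and $D\ge|W|\ge2n+1$.
\end{proof}

A \emph{decomposition} of $S$ is a partition of $X$ into at least two blocks. Two decompositions are \emph{linked} if they are equivalent under the equivalence relation generated by refinement. This is a variant of the $\mathcal R$-relation of \cite{CGLPR}. We note three properties.
\begin{itemize}
\item[(L1)] Decompositions with a common block $A$ are linked, since both refine $\{A,X\setminus A\}$.
\item[(L2)] A decomposition with a one-element block is linked to every decomposition. Indeed, the term of that block is $1_G$, so the block occurs in every partition into minimal blocks.
\item[(L3)] Linked decompositions of a contraction of $S$ have linked preimages, by (C1).
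\end{itemize}

The main step is to contract along the edges of a \emph{long} decomposition. This does not change the number of its blocks.

\begin{proposition}\label{link}
Let $\mathcal P$ and $\mathcal Q$ be decompositions of $S\in\B(G)$ which are not linked. If $|\mathcal P|\ge3$, then $|\mathcal Q|\le\frac34(D+1)$.
\end{proposition}

\begin{proof}
Put $\ell=|\mathcal Q|$. We may assume that $|S|$ is minimal among all such triples $(S,\mathcal P,\mathcal Q)$ with this $\ell$. After refining, we may also assume that $\mathcal P=\{U_1,\ldots,U_k\}$ consists of $k\ge3$ minimal blocks. By (L2), all blocks of $\mathcal Q$ have at least two elements. Fix product-one orderings of them; the word edge will refer to these orderings.

\smallskip\noindent
{\bf Claim.} If an edge of $V\in\mathcal Q$ joins $U_i$ and $U_j$, where $i\ne j$, then
\[
k=3,\qquad |U_i|+|U_j|\le D+1,\qquad |V|\ge3.
\]

Contract this edge. By (C2), $\mathcal Q$ yields a decomposition $\mathcal Q^*$ with $\ell$ blocks. By (C3), merging $U_i$ and $U_j$ yields a decomposition $\mathcal P^*$ with $k-1\ge2$ blocks. Their preimages are $\mathcal Q$ and a coarsening of $\mathcal P$. So, by (L3), no refinement of $\mathcal P^*$ is linked to $\mathcal Q^*$. By the minimality of $|S|$, no refinement of $\mathcal P^*$ has three or more blocks. Hence $k=3$, and the image of $U_i\cup U_j$ is a minimal block, of size $|U_i|+|U_j|-1\le D$. By (L2), the image of $V$ has at least two elements. This proves the claim.

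\smallskip
Every $U_i$ is joined to some other $U_j$. Otherwise $U_i$ would be a union of blocks of $\mathcal Q$, and both decompositions would refine $\{U_i,X\setminus U_i\}$. Therefore $k=3$, and we may suppose that $U_2$ is joined to $U_1$ and to $U_3$.

\smallskip\noindent
CASE 1. $U_1$ is joined to $U_3$.

Adding the three inequalities from the claim, we get $4\ell\le2|S|\le3(D+1)$.

\smallskip\noindent
CASE 2. $U_1$ is not joined to $U_3$.

Let $n$ be the number of blocks $V\in\mathcal Q$ contained in $Y=U_1\cup U_3$. Such a block lies in $U_1$ or in $U_3$, so $Y\setminus V$ is nonempty. It is not a block, for otherwise $\{V,Y\setminus V,U_2\}$ would be linked to both $\mathcal P$ and $\mathcal Q$ by (L1). Lemma \ref{irr}, applied to the subsequence indexed by $Y$, gives $2n\le D-1$.

Give weight $2$ to the indices in $U_2$ and weight $1$ to those in $Y$. By the claim, the total weight is
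\[
(|U_1|+|U_2|)+(|U_2|+|U_3|)\le2D+2.
\]
A block of $\mathcal Q$ inside $Y$ has weight at least $2$, and one inside $U_2$ has weight at least $4$. Every other block of $\mathcal Q$ has an edge joining $U_2$ to $U_1$ or $U_3$. It has at least three elements by the claim, and thus weight at least $4$. Hence $4\ell-2n\le2D+2$, and $4\ell\le3D+1$.
\end{proof}

\begin{theorem}\label{main}
For every finite group $G$ with $|G|\ge3$,
\[
\mathsf c(G)\le\max\Big\{\daleth(G),\Big\lfloor\tfrac34\big(\DD(G)+1\big)\Big\rfloor\Big\}\le\DD(G).
\]
In particular, $\Delta(G)\subset[1,\DD(G)-2]$.
\end{theorem}

\begin{proof}
Let $N$ be the maximum in the statement. By \eqref{basic} we have $N\le D$, and the last assertion follows from the first. We show by induction on $|S|$ that any two factorizations of $S\in\B(G)$ are connected by an $N$-chain. We may assume that $S$ is neither empty nor an atom, and we represent factorizations by decompositions into minimal blocks.

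Two factorizations refining the same decomposition are connected by an $N$-chain, by the induction hypothesis applied to one block at a time. If one decomposition refines another, then every factorization refining the first also refines the second. Consequently, linked factorizations are connected by an $N$-chain.

If $\max\mathsf L(S)\le N$, there is nothing to prove. Otherwise fix a factorization $z$ of length greater than $N$. By Proposition \ref{link}, every factorization of length at least three is linked to $z$. If $z'$ is a factorization of length two, then the definition of $\daleth(G)$ provides a factorization $z''$ with length in $[3,N]$. We pass from $z'$ to $z''$ in one step, and $z''$ is linked to $z$.
\end{proof}

\begin{remark}
1. Equality $2+\max\Delta(G)=\mathsf c(G)=D$ holds for cyclic groups and elementary $2$-groups \cite{GHK}, for dihedral groups of order $2n$ with $n$ odd \cite[Theorem 5.1]{GGOZ}, and for the groups in Corollary \ref{family}.

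2. By \eqref{basic}, if $\mathsf c(G)>\frac34(D+1)$, then $\daleth(G)=2+\max\Delta(G)=\mathsf c(G)$. In particular, for $D\ge4$ we have $\mathsf c(G)=D$ if and only if $\{2,D\}$ is a set of lengths.

3. The form of Theorem \ref{main} is modelled on a result of Geroldinger, Grynkiewicz, and Schmid \cite{GGS} for abelian groups, which has $\lfloor D/2+1\rfloor$ in place of $\lfloor\frac34(D+1)\rfloor$. We do not know whether that smaller term is valid in general.
\end{remark}

Property {\bf P} requires that splitting one term of an atom produce at most two atoms. Lemma \ref{irr} provides a weaker substitute in every group. With it, the argument of \cite[Lemma 5.4]{Oh1} gives the following.

\begin{proposition}\label{gaps}
Let $r=\max\{1,2m-2\}$. If $d\in\Delta(G)$ and $d>r$, then $\Delta(G)\cap[d-r,d-1]\ne\emptyset$.
\end{proposition}

\begin{proof}
Choose $S$ of minimal length such that $\mathsf L(S)$ has consecutive elements $k<\ell$ with $\ell-k\ge d$. Fix factorizations of these two lengths, and order the blocks of the shorter one. Some edge of these orderings joins two blocks of the longer one, since otherwise $\ell\le k$. Let $T$ be the contraction at this edge. By (C1)--(C3), we have $k\in\mathsf L(T)$ and $\max\mathsf L(T)\ge\ell-1$.

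Take a factorization of $T$ of length $t$. Let $W$ be the block containing the new index, and partition its preimage into $s$ minimal blocks. If the two contracted indices lie in different blocks, then $s=2$ by (C3), because $W$ is minimal. If they lie in the same block, then none of the other $s-1$ blocks can be removed from $W$, so $s-1\le2m-2$ by Lemma \ref{irr}. In both cases $t+s-1\in\mathsf L(S)\cap[t,t+r]$. Thus $\mathsf L(T)$ has no element strictly between $k$ and $\ell-r$. So $\mathsf L(T)$ has a distance of at least $d-r$, and this distance is less than $d$ by the choice of $S$.
\end{proof}

We now turn to the second inequality in \eqref{old}.

\begin{theorem}\label{omega}
If $G$ is non-abelian, then
\[
D\le\omega(G)\le\min\big\{\tfrac32(D-1),\ D+2m-3\big\}.
\]
If $m=2$, then $\omega(G)=D$.
\end{theorem}

\begin{proof}
The lower bound is in \eqref{basic}. Let an atom $U$ divide $V_1\bdot\ldots\bdot V_n$ in $\B(G)$, but no proper subproduct. Distribute the terms of $U$ among the factors, say so that exactly $V_1,\ldots,V_k$ receive a term, and put $R=V_1\bdot\ldots\bdot V_k\bdot U^{[-1]}$. If $n=k$, then $n\le D$, which is within both bounds.

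Suppose that $n>k$, so that $R\notin\B(G)$. If a factor $V_i$ receives exactly one term $u$, then its other terms have an ordering with product $u^{-1}$. If this were so for all $i\le k$, then $R$ would be product-one. Hence $k\le|U|-1\le D-1$. Lemma \ref{irr}, applied to $R\bdot V_{k+1}\bdot\ldots\bdot V_n$, bounds $n-k$ and gives the upper bound.

Now let $G'=\{1_G,z\}$, so that $z$ is central, and assume that $n=D+1$. Then $|U|=D$, $k=D-1$, and $n-k=2$. Write $U=u_1\bdot\ldots\bdot u_D$, where $u_1$ and $u_2$ are the two terms received by the same factor. A sequence with products in $G'$ is product-one as soon as two of its terms do not commute. Hence each of $R\bdot V_{n-1}$ and $R\bdot V_n$ has commuting terms, $\pi(R)=\{z\}$, and there are non-commuting terms $b$ of $V_{n-1}$ and $c$ of $V_n$. The abelian group $A=\langle\supp(R)\rangle$ is centralized by $b$ and $c$, and it contains $z,u_3,\ldots,u_D$.

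We assert that deleting a suitable term from $u_3\bdot\ldots\bdot u_D$ leaves a product-one free sequence $F$. Let $Z$ be any nonempty product-one subsequence of $u_3\bdot\ldots\bdot u_D$; if there is none, the assertion is clear. Then $U\bdot Z^{[-1]}$ is not product-one. So its terms commute, whereas the terms of $U$ do not all commute. Thus there are $i\le2<j$ with $u_iu_j\ne u_ju_i$, and every such $Z$ involves the index $j$. We delete $u_j$.

Choose $f\in A$ with $\pi(F\bdot f)=\{z\}$. The sequence $F\bdot(bf)\bdot b^{-1}\bdot c\bdot c^{-1}$ is product-one of length $D+1$, so it is a product of two nonempty product-one sequences. The homomorphisms $G\to G'$ given by taking commutators with $c$ and with $b$ show that $bf$ and $b^{-1}$ lie in the same factor, and that so do $c$ and $c^{-1}$. As $F$ is product-one free, these two pairs lie in different factors. But then each factor has commuting terms, and the two products multiply to $z$, a contradiction.
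\end{proof}

\section{Examples among Frobenius groups}\label{5}

Fix a cyclic group $\langle b\rangle$ of order $q\ge2$ and a finite abelian group $N$ on which every nontrivial power of $b$ acts without nontrivial fixed points. Assume that $q$ is odd or that $N$ is trivial. For a prime $p\equiv1\pmod q$, let $b$ act on the additive group $P=\F_p$ as multiplication by an element $\rho$ of order $q$, and set
\[
A=P\times N,\qquad G=A\rtimes\langle b\rangle,\qquad K=G/P,\qquad\kappa=|K|=q|N|.
\]
Elements outside $A$ have order dividing $q$, and $\kappa$ does not depend on $p$.

\begin{lemma}\label{three}
Let $\varepsilon>0$, and let $p$ be large in terms of $q$ and $\varepsilon$. If $\Theta$ is a set of three powers of $\rho$, $h\ge\varepsilon p$, and $c_1,\ldots,c_h\in\F_p^\times$, then $\Theta c_1+\dots+\Theta c_h=\F_p$.
\end{lemma}

\begin{proof}
Put $M=\lceil4/\varepsilon\rceil$. We first show that among any $M3^M$ of the $c_i$ there are $M$ for which the sum of the sets $\Theta c_i$ has at least $M^2/2+1$ elements.

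If at least $3^M$ distinct values occur, we can greedily choose $M$ of them with distinct subset sums, which gives at least $2^M$ elements. Otherwise $M$ of the $c_i$ are equal. In this case we obtain $\binom{M+2}{2}$ elements, unless there is a relation $\sum_{\theta\in\Theta}a_\theta\theta=0$ with integers $|a_\theta|\le M$, not all zero, of sum zero. Let $\xi$ be a primitive complex $q$-th root of unity, and lift such a relation along the homomorphism $\Z[\xi]\to\F_p$, $\xi\mapsto\rho$. The lifted sum is nonzero, because three points on a circle are not collinear. Its norm is divisible by $p$ and has absolute value at most $(3M)^q$. This is impossible for large $p$.

We can therefore extract at least $(h-M3^M)/M$ disjoint groups of this kind. By the Cauchy--Davenport theorem, the full sumset has at least $\min\{p,(h-M3^M)M/2\}$ elements, and this equals $p$ for large $p$.
\end{proof}

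\begin{proposition}\label{dav}
If $p$ is large in terms of $q$ and $|N|$, then $\DD(G)\le2\DD(A)$.
\end{proposition}

\begin{proof}
Put $h=\lceil p/(2\kappa)\rceil$. We take $p$ so large that Lemma \ref{three} applies with $\varepsilon=1/(2\kappa)$ and that
\[
\DD(A)\ge p\ge(h+q+5)\kappa.
\]
A \emph{word} is an ordered sequence. Call a word a \emph{loop} if its product lies in $P\setminus\{1_G\}$. Call it \emph{wide} if its product lies in $P$ and its partial products meet at least three cosets of $A$. By the pigeonhole principle, every word of length $\kappa$ has a nonempty consecutive segment with product in $P$. Moreover:
\begin{itemize}
\item[$(*)$] The terms of a wide word and of $h$ loops together form a product-one sequence.
\end{itemize}
Indeed, inserting a loop with product $c$ after a partial product in $Ab^s$ changes the total product by $\rho^sc\in P$. Each loop can be inserted at any of three places with distinct values of $\rho^s$, so $(*)$ follows from Lemma \ref{three}.

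\smallskip
We first prove that
\begin{equation}\label{small}
\mathsf d(G)<\DD(A)+q\kappa.
\end{equation}
Let $A_1$ be the subgroup of elements whose order modulo $A$ is at most two. Either $A_1=A$, or $N$ is trivial and $A_1$ is dihedral of order $2p$, in which case $\mathsf d(A_1)=p$ \cite{OW}. So $\mathsf d(A_1)\le\DD(A)$. A product-one free sequence of length $\DD(A)+q\kappa$ would thus have at least $q\kappa$ terms outside $A_1$. Some $q$ of these have the same image in $K$, and they form a wide word. From the remaining terms we form $h$ disjoint words of length $\kappa$, and each contains a loop. This contradicts $(*)$ and proves \eqref{small}.

\smallskip
Assume now that $U$ is an atom with $|U|>2\DD(A)$, and fix a product-one ordering of it. This word is wide. Otherwise more than $\DD(A)$ of its nonempty initial segments have their products in one coset of $A$. Cutting the cyclic ordering at these places gives a product-one sequence over $A$ of length greater than $\DD(A)$, and a factorization of that sequence yields one of $U$.

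Mark the beginning of the word and two further places so that the three partial products lie in distinct cosets of $A$. The marks cut the word into three arcs, in which we find $h$ disjoint segments of length $\kappa$. Each contains a nonempty segment with product in $P$, and this is a loop because $U$ is an atom. Delete these $h$ loops. Then, as long as some arc has length at least $\kappa$, delete from it a nonempty segment with product in $P$. We end with a wide word $w$ of length less than $3\kappa$.

The terms deleted in the second stage form a sequence $Y$ with $|Y|\ge|U|-(h+3)\kappa$, whose image in $K$ is product-one. A core of this image has at most $2\kappa$ terms. The number of terms of $Y$ outside the core is therefore at least
\[
2\DD(A)-(h+5)\kappa\ge\DD(A)+q\kappa.
\]
By \eqref{small}, they contain a nonempty $V\in\B(G)$. By Lemma \ref{core} for $K$, the sequence $Y\bdot V^{[-1]}$ has an ordering with product in $P$. Appending this ordering to $w$ gives a wide word. Now $(*)$ shows that $U\bdot V^{[-1]}\in\B(G)$, a contradiction.
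\end{proof}

\begin{corollary}\label{family}
Let $q$ be even. For all sufficiently large primes $p\equiv1\pmod q$, the Frobenius group $G=C_p\rtimes C_q$ satisfies $\Delta(G)=[1,2p-2]$ and $\mathsf c(G)=\DD(G)=2p$.
\end{corollary}

\begin{proof}
The group $G$ has a dihedral subgroup $H$ of order $2p$, and $\Delta(H)=[1,2p-2]$ by \cite[Theorem 5.1]{GGOZ}. Since $\B(H)$ is divisor-closed in $\B(G)$, we have $\Delta(H)\subset\Delta(G)$. Now apply Theorem \ref{main} and Proposition \ref{dav} with $N$ trivial.
\end{proof}

These groups do not have Property {\bf P}, since their dihedral subgroups do not \cite[Example 5.3]{Oh1}. Our last result shows that $\mathsf c(G)$ cannot be replaced by $\omega(G)$ in Theorem \ref{main}.

\begin{theorem}\label{counter}
The difference $\omega(G)-\DD(G)$ is unbounded on the class of finite Frobenius groups.
\end{theorem}

\begin{proof}
Let $r$ be a prime and $q=r^2+r+1$, which is odd. Choose $\zeta\in\F_{r^3}^\times$ of order $q$, and let $b$ act on $N=\F_{r^3}\times\F_{r^3}$ as multiplication by $\zeta$. Take a prime $p\equiv1\pmod q$ for which Proposition \ref{dav} holds, and put $n=pr$ and $j=(q-1)/2$.

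By a theorem of Alon and Dubiner \cite{AD}, there is an absolute constant $\gamma$ such that every sequence of at least $\gamma r$ terms over $N\cong C_r^6$ has a zero-sum subsequence of length $r$. Hence a sequence of at least $(p-1+\gamma)r$ terms over $A$ has $p$ disjoint nonempty subsequences with sums in $P$, and thus a nonempty zero-sum subsequence. It follows that
\begin{equation}\label{upper}
\DD(G)\le2\DD(A)\le2n+2\gamma r.
\end{equation}

Consider the elements $g=(1,1,0)$ and $u=(0,0,1)$ of $A$, and note that $\ord(g)=n$. In the multiplicative notation of $G$, set
\[
x=b^j,\qquad y=gx^{-1}g,\qquad v=(xuy)^{-1}\in A,\qquad U=x\bdot y\bdot g^{[2n-2]}.
\]
Since $xg^{n-1}yg^{n-1}=1_G$, we have $U\in\B(G)$. In a factorization of $U$ into two nonempty product-one sequences, one factor would contain both $x$ and $y$, and the other would be $g^{[n]}$. Then $xg^iyg^{n-2-i}=1_G$ for some $i\in[0,n-2]$, which says that $x$ commutes with $g^{i+1}\ne1_G$. This is impossible, so $U$ is an atom.

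We have
\[
(x\bdot u\bdot y\bdot v)\bdot(g\bdot g^{-1})^{[2n-2]}\bdot(b\bdot b^{-1})^{[j]}=U\bdot W_j,
\]
where $W_i=u\bdot v\bdot(g^{-1})^{[2n-2]}\bdot(b\bdot b^{-1})^{[i]}$. The left side is a product of $2n-1+j$ product-one sequences. Also $W_j\in\B(G)$, because
\[
b^j\,u\,g^{-(n-1)}\,b^{-j}\,g^{-(n-1)}\,v=xuyv=1_G.
\]
A subproduct divisible by $U$ must contain the first factor and all factors $g\bdot g^{-1}$. So its quotient by $U$ is $W_i$ for some $i\le j$, and $W_i$ must be product-one. Factor out the first two coordinates of $A$. Then $g$ becomes trivial, while $u$ and $v$ become $1$ and $-\zeta^j$ in $\F_{r^3}$. A product-one ordering of $W_i$ therefore gives $\zeta^s=\zeta^j$ for some integer $s$ with $|s|\le i$. As $q=2j+1$, this forces $i=j$.

Thus $U$ divides no proper subproduct, and $\omega(G)\ge2n-1+j$. Together with \eqref{upper} we obtain
\[
\omega(G)-\DD(G)\ge\frac{r^2+r}{2}-2\gamma r-1,
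\]
which tends to infinity with $r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} N.~Alon and M.~Dubiner, \emph{A lattice point problem and additive number theory}, Combinatorica \textbf{15} (1995), 301--309.

\bibitem{CGLPR} S.T.~Chapman, P.A.~Garc\'ia-S\'anchez, D.~Llena, V.~Ponomarenko, and J.C.~Rosales, \emph{The catenary and tame degree in finitely generated commutative cancellative monoids}, Manuscripta Math. \textbf{120} (2006), 253--264.

\bibitem{CDG} K.~Cziszter, M.~Domokos, and A.~Geroldinger, \emph{The interplay of invariant theory with multiplicative ideal theory and with arithmetic combinatorics}, Multiplicative Ideal Theory and Factorization Theory, Springer, 2016, 43--95.

\bibitem{GGOZ} A.~Geroldinger, D.J.~Grynkiewicz, J.S.~Oh, and Q.~Zhong, \emph{On product-one sequences over dihedral groups}, J. Algebra Appl. \textbf{21} (2022); arXiv:1910.12484.

\bibitem{GGS} A.~Geroldinger, D.J.~Grynkiewicz, and W.A.~Schmid, \emph{The catenary degree of Krull monoids I}, J. Th\'eor. Nombres Bordeaux \textbf{23} (2011), 137--169.

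\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations. Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{GY} A.~Geroldinger and P.~Yuan, \emph{The set of distances in Krull monoids}, Bull. Lond. Math. Soc. \textbf{44} (2012), 1203--1208.

\bibitem{Gr} D.J.~Grynkiewicz, \emph{The large Davenport constant II: General upper bounds}, J. Pure Appl. Algebra \textbf{217} (2013), 2221--2246.

\bibitem{Oh1} J.S.~Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences}, J. Commut. Algebra \textbf{12} (2020), 409--433; arXiv:1802.00991.

\bibitem{Oh2} J.S.~Oh, \emph{On the algebraic and arithmetic structure of the monoid of product-one sequences II}, Period. Math. Hungar. \textbf{78} (2019), 203--230; arXiv:1802.02851.

\bibitem{Oh3} J.S.~Oh, \emph{The catenary degree of monoids of product-one sequences}, preprint (2026), arXiv:2608.01500.

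\bibitem{OW} J.E.~Olson and E.T.~White, \emph{Sums from a sequence of group elements}, Number Theory and Algebra, Academic Press, 1977, 215--222.

\end{thebibliography}

\end{document}
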